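\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ray}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Imaging nonlinearity coefficient and sound speed with the JMGT and Westervelt equations from a single periodic source}
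\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that one real, time periodic source determines both the sound speed and the nonlinearity coefficient in the Jordan-Moore-Gibson-Thompson (JMGT) equation from the pressure on an arbitrary open part of the boundary. The result is global in the coefficients. It holds for every period and every relaxation time $\tau\ge0$, and so includes the Westervelt equation. The source can be placed on the boundary if $\tau=0$, if the domain is strictly convex, or if the whole boundary is observed. For $\tau>0$ and observations on the whole boundary we obtain H\"older stability with $L^2$ norms on both sides. For $\tau=0$ we show that no source yields such an estimate.
\end{abstract}

\section{Introduction}

Sound speed and acoustic nonlinearity both vary between tissue types, and both serve as contrasts in quantitative ultrasound imaging. Each additional excitation costs an additional acquisition, so one would like to know how few sources are needed to determine the two together.

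For the time periodic JMGT equation this question was taken up by Kaltenbacher \cite{K25}, following her work \cite{K25a} on the nonlinearity coefficient alone. The main theorem of \cite{K25} uses two sources. It is local around a constant sound speed, vanishing nonlinearity and a space-time separable reference state. Its Lipschitz estimate measures the data in a norm built from the linearized reconstruction formula, and its neighborhood shrinks to a point as the relaxation time tends to zero. For the Westervelt equation, linearized uniqueness from few sources is studied in \cite{KR23,RK26}.

Global results for these nonlinear models use a whole boundary map, that is, infinitely many sources. We refer to \cite{AP25} for the periodic Westervelt equation, to \cite{QXYZa,QXYZb} for uniqueness in the JMGT equation, and to \cite{FQZZ} for H\"older stability. Several of these papers, as well as \cite{RK26}, also recover coefficients that we take as known. For the linear third order equation, Carleman estimates give stability from one measurement \cite{ALMZ}, but they rely on a prescribed nonvanishing initial state, which is not available under periodic excitation.

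\medskip

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded connected domain. For a period $T>0$ put $\T=\R/T\mathbb{Z}$ and $Q=\T\times\Omega$. We consider
\begin{equation}\label{JMGT}
\begin{aligned}
\tau u_{ttt}+\sigma u_{tt}-\Delta u-\beta\Delta u_t-\eta\,(u^2)_{tt}&=\eps\, r_{tt}&&\text{in }Q,\\
\partial_\nu u+\gamma u&=\eps\, g&&\text{on }\T\times\partial\Omega .
\end{aligned}
\end{equation}
The constants $\tau\ge0$, $\beta>0$ and the smooth function $\gamma\ge0$, $\gamma\not\equiv0$, are known. The case $\tau=0$ is the Westervelt equation. The pair $(r,g)$ is the source and $\eps>0$ is its amplitude. The unknowns are the squared slowness $\sigma(x)=c(x)^{-2}$ and the nonlinearity coefficient $\eta(x)$. The observation is
\[
p=u|_{\T\times\Sigma},\qquad \Sigma\subseteq\partial\Omega\text{ nonempty and relatively open.}
\]
The paper contributes
\begin{itemize}
\item global uniqueness of $(\sigma,\eta)$ from one source, for all $T>0$ and $\tau\ge0$, see Sections~\ref{sec:jmgt} and~\ref{sec:west};
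\item global H\"older stability in $L^2$ norms for $\tau>0$, see Section~\ref{sec:jmgt}, and its failure for $\tau=0$, see Section~\ref{sec:west}.
\end{itemize}

For $\tau>0$ the source is a sum of beams in disjoint frequency bands. The idea of such a universal source is due to Feizmohammadi and Kian \cite{FK}, who treat a linear wave equation with zero initial data. Here the beams interact through the nonlinearity, and their reflections overlap because of periodicity. We handle the interaction by an elementary version of Bony's paralinearization \cite{Bony}. We handle the reflections by including in the source terms that absorb each beam at its end, and by an energy inequality. For $\tau=0$ we place different inputs in disjoint time intervals and use analyticity in time, as was done for linear initial value problems in \cite{KLLY,LZ,QFX}. Our proofs do not use the results of \cite{K25}. In fact, Remark~\ref{rem:sep} shows that the separable states used there cannot give linearized uniqueness when the period is short.

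\subsubsection*{Some Notation}
We write $\omega=2\pi/T$, $o_m=im\omega$ and $u=\sum_{m\in\mathbb{Z}}\hat u_m(x)e^{o_mt}$. Unmarked norms and inner products are those of $L^2(Q)$ or $L^2(\Omega)$. Let
\[
\|f\|_\V=\sup_{m\ne0}|m|^5\|\hat f_m\|,\qquad
\|u\|_\U=\sup_{m\ne0}\bigl(|m|^5\|\hat u_m\|+|m|^3\|\hat u_m\|_{H^2(\Omega)}\bigr),
\]
and let $\U$ be the space of real functions with $\hat u_0=0$ and $\|u\|_\U<\infty$. On functions with zero time mean we define
\[
\cS=\tau\partial_t-\beta\,\partial_t^{-1}\Delta ,
\]
where $\partial_t^{-1}$ divides the $m$th harmonic by $o_m$. A \emph{source} is a pair $(r,g)$ of real functions with zero time mean such that
\[
g=(\partial_\nu+\gamma)\Psi\quad\text{for some }\Psi\in\U,\qquad \|r\|_\V+\|\cS\Psi\|_\V<\infty .
\]
It is a \emph{boundary source} if $r=0$. For $M>1$ the coefficients range over
\[
\cD_M=\bigl\{(\sigma,\eta)\in W^{1,\infty}(\Omega;\R)^2:\ \|\sigma\|_{W^{1,\infty}},\|\eta\|_{W^{1,\infty}}\le M,\ \ \sigma-\tau/\beta\ge1/M\bigr\}.
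\]
The last inequality is the usual dissipativity condition. For small $\eps$, Lemma~\ref{lem:forward} defines the forward operator
\[
F_\eps:\cD_M\to L^2(\T\times\Sigma),\qquad(\sigma,\eta)\mapsto p .
\]
A tilde marks quantities that belong to a second pair $(\tilde\sigma,\tilde\eta)\in\cD_M$, and $\delta\sigma=\sigma-\tilde\sigma$, $\delta\eta=\eta-\tilde\eta$. Constants $c,C>0$ may depend on $\Omega,\Sigma,T,\tau,\beta,\gamma,M$ and the source, but not on $\eps$ or on the coefficients.

\subsubsection*{Main Results}

\begin{theorem}\label{thm:unique}
Let $\tau\ge0$ and $T>0$. There is a source with the following property. For every $M>1$ there is $\eps_0>0$ such that, for each $\eps\in(0,\eps_0]$, the operator $F_\eps$ is injective on $\cD_M$, and its inverse is continuous from $F_\eps(\cD_M)\subset L^2(\T\times\Sigma)$ to $C(\overline\Omega)^2$. The source can be taken to be a boundary source in each of the cases
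\begin{center}
{\rm(i)} $\tau=0$;\qquad {\rm(ii)} $\Sigma=\partial\Omega$;\qquad {\rm(iii)} $\Omega$ is strictly convex.
\end{center}
\end{theorem}

Strictly convex means that $\Omega$ is convex and $\partial\Omega$ contains no segment. A bound on the amplitude is already needed for solving the forward problem. No limit $\eps\to0$ is taken, and the two coefficient pairs need not be close to each other or to constants.

\begin{theorem}\label{thm:stable}
Let $\tau>0$ and $T>0$. Assume that either
\begin{itemize}
\item[\rm(a)] $\Sigma=\partial\Omega$ and the source is the boundary source $(0,g)$ of \eqref{source}, or
\item[\rm(b)] $\Omega$ is convex, $\Sigma$ is arbitrary, and the source is the pair $(r,g)$ of \eqref{source}.
\end{itemize}
There is an absolute constant $\kappa>0$ with the following property. For every $M>1$ and every sufficiently small $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{holder}
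\|\sigma-\tilde\sigma\|_{L^2(\Omega)}+\|\eta-\tilde\eta\|_{L^2(\Omega)}\le C_\eps\,\|p-\tilde p\|_{L^2(\T\times\Sigma)}^{\kappa}
\end{equation}
for all $(\sigma,\eta),(\tilde\sigma,\tilde\eta)\in\cD_M$.
\end{theorem}

The hypothesis $\tau>0$ cannot be dropped. Thus relaxation does lower the degree of ill-posedness, which is the motivation for the quasi reversibility method of \cite{K25}.

\begin{proposition}\label{prop:unstable}
Let $\tau=0$ and $M>1$. For every source, every admissible amplitude $\eps$ and every $\kappa>0$, estimate \eqref{holder} fails on $\cD_M$, even if $\Sigma=\partial\Omega$ and $\eta=\tilde\eta=0$.
\end{proposition}

\begin{remark}[scope]
Our sources contain infinitely many harmonics, and we make no claim about monofrequent excitation. The exponent $\kappa$ that comes out of the proof is very small. Since the data norms differ, \eqref{holder} is not directly comparable with the Lipschitz estimate of \cite{K25}. That paper also admits mixed boundary conditions and interior observation surfaces, which we do not treat. Finally, if $\tau>0$ and neither (ii) nor (iii) holds, our source has an interior part. Whether a boundary source always suffices in that case remains open.
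\end{remark}

\section{The forward problem in frequency domain}\label{sec:forward}

Well-posedness of the periodic JMGT equation is studied in \cite{K24}. We need a version with pointwise decay of the harmonics.

The time mean of \eqref{JMGT} gives $\hat u_0=0$. For $m\ne0$ we multiply the $m$th harmonic of the equation by $\beta/(o_m(1+\beta o_m))$ and obtain
\begin{equation}\label{reduced}
\cS u+\cK\bigl[(\sigma-\tau/\beta)u-\eta u^2-\eps r\bigr]=0 ,
\end{equation}
where $\cK$ multiplies the $m$th harmonic by
\[
\varkappa_m=\frac{\beta o_m}{1+\beta o_m},\qquad |\varkappa_m|\le1,\quad \Re\varkappa_m\ge c,\quad|\varkappa_m-1|\le \frac C{|m|}\qquad(m\ne0).
\]
Let $\cS_m=\tau o_m-(\beta/o_m)\Delta$. If $w,y\in H^2(\Omega)$ and $(\partial_\nu+\gamma)w=0$, Green's formula gives
\begin{equation}\label{green}
\langle\cS_mw,y\rangle+\langle w,\cS_my\rangle=\frac{\beta}{o_m}\int_{\partial\Omega}w\,\overline{(\partial_\nu+\gamma)y}\,dS,
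\qquad\text{in particular}\quad\Re\langle\cS_mw,w\rangle=0 .
\end{equation}

\begin{lemma}\label{lem:forward}
Fix a source and $M>1$. For all small $\eps$ and all $(\sigma,\eta)\in\cD_M$, problem \eqref{JMGT} has exactly one solution in a fixed small ball of $\U$. It satisfies
\begin{equation}\label{forward}
\|u\|_\U+\|u\|_{C^{1/2}(\overline Q)}\le C\eps,\qquad
\|u-\tilde u\|\le C\eps\,(\|\delta\sigma\|+\|\delta\eta\|).
\end{equation}
\end{lemma}

\begin{proof}
Consider $\cS_mw+\varkappa_m(\sigma-\tau/\beta)w=b$ with $(\partial_\nu+\gamma)w=0$. Testing with $w$ and taking real parts gives $\|w\|\le C\|b\|$. By the Fredholm alternative the problem is uniquely solvable, and elliptic regularity gives $\|w\|_{H^2}\le Cm^2\|b\|$. So the solution operator is bounded from the $\V$ norm to the $\U$ norm.

Since $H^2(\Omega)\subset C^{1/2}(\overline\Omega)$, we have $\|\hat u_k\|_{C^{1/2}}\le C|k|^{-3}\|u\|_\U$, and hence $\U\subset C^{1/2}(\overline Q)$. In each term of $\widehat{(uv)}_m=\sum_{k+l=m}\hat u_k\hat v_l$, one index has modulus at least $|m|/2$. Estimating that factor in $L^2$ and the other one in $L^\infty$ yields $\|uv\|_\V\le C\|u\|_\U\|v\|_\U$. The contraction principle, applied to $u-\eps\Psi$, now gives the solution and the first bound.

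The difference $w=u-\tilde u$ has zero Robin data and solves
\[
\cS w+\cK(\sigma-\tau/\beta)w=\cK\bigl[\eta(u+\tilde u)w-\delta\sigma\,\tilde u+\delta\eta\,\tilde u^2\bigr].
\]
The $L^2$ estimate and $\|u\|_\infty+\|\tilde u\|_\infty\le C\eps$ give the second bound.
\end{proof}

By \eqref{forward} and the trace inequality $\|w\|_{L^2(\partial\Omega)}^2\le C\|w\|\,\|w\|_{H^1}$, the operator $F_\eps$ is continuous on $\cD_M$, which is compact in $C(\overline\Omega)^2$. So in Theorem~\ref{thm:unique} only injectivity has to be proved.

\section{Ray integrals from a single source}\label{sec:rays}

In this section and the next, $\tau>0$. After rescaling $x$ and $t$ we may assume $\tau=\beta=\frac12$. Then $\cS=\frac12(\partial_t-\partial_t^{-1}\Delta)$, and singularities travel with speed one. We will see that high frequencies are damped by the coefficient
\[
a(t,x)=\sigma(x)-1-2\eta(x)u(t,x).
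\]
For small $\eps$ we have $a\ge c$ and $\|a\|_{C^{1/2}(\overline Q)}\le C$. We put
\[
f=a-\tilde a,\qquad \cE=\eps^{-1}\|p-\tilde p\|_{L^2(\T\times\Sigma)},
\]
and extend $f$ by zero to $\T\times\R^d$. The symbol $O(\cdot)$ in an equation between functions refers to the $L^2(Q)$ norm. The letter $N$ denotes absolute constants.

If $w$ has finitely many harmonics, zero mean and zero Robin data, then \eqref{green} gives
\begin{equation}\label{energy}
\Re\langle(\cS+a)w,w\rangle\ge c\|w\|^2,\qquad\text{hence}\qquad\|w\|\le C\|(\cS+a)w\| .
\end{equation}

\medskip

We begin with the \textbf{construction of the source}. Let $n\ge n_0$ be an integer, with $n_0$ large, and let $h=n^{-1/2}$. Fix a $\frac1n$-net with $O(n^{2d+1})$ elements in
\[
\T\times\overline\Omega\times\mathbb{S}^{d-1}\times[10h,\diam\Omega].
\]
A \emph{probe of level $n$} consists of a point of this net and a number in $\{\frac1n,\frac2n,\dots,1\}$. We list all probes in order of increasing level as $(t_j,y_j,\theta_j,\ell_j,\lambda_j)$, $j\ge n_0$. If probe $j$ has level $n$, then $n\le j\le Cn^9$. It is given the frequency and the weight
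\[
m_j=j^{11},\qquad c_j=m_j^{-5}j^{-4}.
\]
For this probe we write
\[
s=\theta_j\cdot(x-y_j),\qquad x'=x-y_j-s\theta_j,\qquad X=\partial_t+\theta_j\cdot\nabla,\qquad \phi_j=m_j\omega(t-\theta_j\cdot x),
\]
\[
\chi=C_n\,\chi_0(nx')\,K_n(t-t_j-s).
\]
Here $\chi_0\ne0$ is a fixed real, smooth, radial function supported in the unit ball, and $K_n$ is the $T$-periodic Fej\'er kernel of degree $n$. The constant $C_n$ is fixed by the first of the relations
\begin{equation}\label{chi}
\iint\chi^2\,dx'dt=1,\qquad\iint\chi^2\,|t-t_j-s|\,dx'dt\le \frac Cn ,
\end{equation}
in which $|\cdot|$ is the distance to $0$ in $\T$. The second one follows from $K_n(t)\le C\min\{n,1/(n|t|^2)\}$ and $\|K_n\|_{L^2}^2\ge cn$. Note that $X\chi=X\phi_j=0$ and $Xs=1$.

By an \emph{amplitude} we mean a function $B=\chi\,G(s)$ with $|G^{(k)}|\le Cn^k$ for $k\le2$. It is a trigonometric polynomial of degree at most $n$ in $t$, and $\|B\|_{C^2}\le Cn^4$. Direct computation gives
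\begin{equation}\label{GO}
\cS(e^{i\phi_j}B)=e^{i\phi_j}XB+\partial_t^{-1}\Bigl[e^{i\phi_j}\bigl(\tfrac12(B_{tt}-\Delta B)-XB_t\bigr)\Bigr]=e^{i\phi_j}XB+O(1/n),
\end{equation}
because $n^4/m_j\le1/n$.

Let $H$ be a smooth monotone function with $H=0$ for $s\le-2h$, $H=1$ for $s\ge-h$, and $|H^{(k)}|\le Ch^{-k}$. For a profile $E(s)$ that equals $1$ for $s\le3h$ and $\lambda_j$ for $s\ge\ell_j-3h$, put
\begin{equation}\label{AE}
A[E]=\chi\,H(s)H(\ell_j-s)E(s),\qquad R_j=\chi\,\bigl(H'(s)-\lambda_jH'(\ell_j-s)\bigr).
\end{equation}
Then $XA[E]=R_j+\chi E'$. Let $A_j=A[E_0]$ with $E_0=1+(\lambda_j-1)H(s-5h)$, and define
\begin{equation}\label{source}
\Psi=2\Re\sum_jc_je^{i\phi_j}A_j,\qquad g=(\partial_\nu+\gamma)\Psi,\qquad r=2\Re\sum_jc_je^{i\phi_j}R_j .
\end{equation}
Probe $j$ occupies the harmonics $|m\mp m_j|\le n$. These sets are disjoint, and $c_jn^4\le m_j^{-5}$. Together with \eqref{GO} this shows that both $(r,g)$ and $(0,g)$ are sources. They do not depend on $M$ or $\Sigma$. Informally, probe $j$ launches a beam at $s=0$ and absorbs it at $s=\ell_j$, provided that it has been damped on the way by the factor $\lambda_j$.

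\medskip

The next step is the \textbf{separation of the probes} in the nonlinear equation. Fix $\psi\in C_c^\infty((-1,1);[0,1])$ with $\psi=1$ on $[-\frac12,\frac12]$. Let $P_j$ multiply the $m$th harmonic by $\psi_j(m)=\psi((m-m_j)/j^{10})$. Then $P_j\Psi=c_je^{i\phi_j}A_j$ and $P_jr=c_je^{i\phi_j}R_j$.

\begin{lemma}\label{lem:band}
For the source $(r,g)$, the function $v=(\eps c_j)^{-1}P_ju$ has the same Robin data as $e^{i\phi_j}A_j$ and satisfies
\[
(\cS+a)v=e^{i\phi_j}R_j+O(1/n).
\]
For the source $(0,g)$ the same holds with $R_j$ replaced by $0$.
\end{lemma}

\begin{proof}
Apply $P_j$ to \eqref{reduced}. The bracket in \eqref{reduced} has $\V$ norm at most $C\eps$, and $\psi_j$ is supported on $O(j^{10})$ integers of size comparable to $m_j$. So replacing $\cK$ by the identity produces an error of norm at most $Cm_j^{-1}\cdot\eps j^5m_j^{-5}\le C\eps c_j/j$. It remains to show
\begin{equation}\label{para}
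\|P_j(u^2)-2uP_ju\|\le C\eps^2c_j/j .
\end{equation}
Split $u=u_{\rm lo}+u_{\rm hi}$, where $u_{\rm lo}$ contains the harmonics $|k|\le m_j/4$. Since $P_ju_{\rm lo}=P_j(u_{\rm lo}^2)=0$,
\[
P_j(u^2)-2uP_ju=2[P_j,u_{\rm lo}]u_{\rm hi}+P_j(u_{\rm hi}^2)-2u_{\rm hi}P_ju_{\rm hi}.
\]
The last two terms are bounded by $C\|u_{\rm hi}\|_\infty\|u_{\rm hi}\|\le C\eps^2m_j^{-13/2}$. In the commutator, the $k$th harmonic of $u_{\rm lo}$ and the $l$th harmonic of $u_{\rm hi}$ are multiplied by $\psi_j(l+k)-\psi_j(l)$. This factor is at most $C|k|j^{-10}$ in modulus and is nonzero for only $O(j^{10})$ values of $l$. Therefore
\[
\|[P_j,u_{\rm lo}]u_{\rm hi}\|\le C\sum_{k\ne0}\eps|k|^{-3}\cdot|k|j^{-10}\cdot j^5\eps m_j^{-5}\le C\eps^2c_j/j .
\]
This proves \eqref{para}, and $j\ge n$ finishes the proof.
\end{proof}

\medskip

We now \textbf{single out one beam}. A \emph{ray} $\ray=(t_0,y,\theta,\ell)$ is a curve $s\mapsto(t_0+s,y+s\theta)$, $0<s<\ell$, in $Q$. It is a \emph{chord} if both endpoints $y$ and $y+\ell\theta$ lie on $\partial\Omega$. For a function $\varphi$ on $Q$ let $\varphi_\ray(s)=\varphi(t_0+s,y+s\theta)$ on $(0,\ell)$, and let $\varphi_\ray=0$ elsewhere. Put $C_0=4+\diam\Omega$. We call $\ray$ \emph{$n$-regular} if
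\begin{itemize}
\item $\ell\ge11h$;
\item $\dist(y+s\theta,\partial\Omega)>C_0/n$ for all $s\in[-3h,\ell+3h]$ with $|s|\ge h/2$ and $|s-\ell|\ge h/2$;
\item beyond an endpoint that lies on $\partial\Omega$, the line stays outside $\Omega$ for a length $3h$.
\end{itemize}
A fixed ray whose endpoints are interior points or transversal crossings of $\partial\Omega$ is $n$-regular for all large $n$.

For the rest of this section $\ray$ is $n$-regular. If the source is $(0,g)$, we also assume that $\ray$ is a chord. Choose a point $(t_j,y_j,\theta_j,\ell_j)$ of the net within $1/n$ of $\ray$ in each component. The number $\lambda_j$, and with it the index $j$, will be chosen in a moment. The tube
\[
\{|x'|\le1/n,\ -2h\le s\le\ell_j+2h\}
\]
can meet $\partial\Omega$ only where $|s|<h$ or $|s-\ell_j|<h$. Its part with $h\le s\le\ell_j-h$ lies in $\Omega$. For a chord, $R_j=0$ in $\Omega$, so the first formula of Lemma~\ref{lem:band} applies in all cases.

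Let $\varphi$ be bounded by $C$ in $C^{1/2}(\overline Q)$. In the part of the tube with $0<s<\ell$ we have $|\varphi-\varphi_\ray(s)|^2\le C(1/n+|t-t_j-s|)$, and the remaining parts have length $O(h)$. By \eqref{chi},
\begin{equation}\label{concentrate}
\|(\varphi-\varphi_\ray(s))\,\chi\,G(s)\|\le Cn^{-1/4}\|G\|_\infty\qquad\text{if }\operatorname{supp}G\subseteq[-2h,\ell_j+2h].
\end{equation}

Cut off $a_\ray$ near the ends and mollify it on the scale $1/n$. This gives $\alpha\in C_c^\infty((4h,\ell-4h))$ with
\[
|\alpha|\le C,\qquad|\alpha'|\le Cn,\qquad\|\alpha-a_\ray\|_{L^2(\R)}\le Cn^{-1/4}.
\]
We have $c\le\exp(-\int\alpha)\le1$. After adding to $\alpha$ a bump of integral $O(1/n)$, we may assume that $\exp(-\int\alpha)\in\{\frac1n,\dots,1\}$. We take this number as $\lambda_j$ and set
\[
E(s)=\exp\Bigl(-\int_0^s\alpha\Bigr),\qquad A=A[E],\qquad\phi=\phi_j,\qquad w=\tilde v-v .
\]
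Since $c\le E\le C$, \eqref{concentrate} also gives
\begin{equation}\label{equiv}
c\|\varphi_\ray\|_{L^2(0,\ell)}-Cn^{-1/4}\le\|\varphi A\|\le C\|\varphi_\ray\|_{L^2(0,\ell)}+Cn^{-1/4}.
\end{equation}

\begin{lemma}\label{lem:beam}
We have $v=e^{i\phi}A+O(n^{-1/4})$. The function $w$ has zero Robin data, and
\begin{gather}
(\cS+\tilde a)w=e^{i\phi}fA+O(n^{-1/4}),\label{weq}\\
e^{i\phi}\,\delta\eta\,A=-(2\eps c_j)^{-1}P_jf+O\bigl(\|fA\|+n^{-1/4}\bigr).\label{etaeq}
\end{gather}
\end{lemma}

\begin{proof}
The difference $A-A_j$ is supported in the part $3h\le s\le\ell_j-3h$ of the tube. So $v-e^{i\phi}A$ has zero Robin data. By \eqref{AE} and \eqref{concentrate},
\[
(X+a)A=R_j+(a-\alpha)A=R_j+O(n^{-1/4}).
\]
Now \eqref{GO}, Lemma~\ref{lem:band} and \eqref{energy} give the first claim. Subtracting the equations for $v$ and $\tilde v$ gives $(\cS+\tilde a)w=fv+O(1/n)$, and \eqref{weq} follows. By \eqref{energy}, $\|w\|\le C(\|fA\|+n^{-1/4})$. Finally, $P_j$ annihilates functions that do not depend on time, so
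\[
-(2\eps c_j)^{-1}P_jf=\eta v-\tilde\eta\tilde v=\delta\eta\,v-\tilde\eta w .
\]
This proves \eqref{etaeq}.
\end{proof}

\medskip

If the two media damp the beam differently, the second one fails to absorb it. The energy inequality shows that \textbf{reflections cannot hide this mismatch}.

\begin{proposition}\label{prop:ray}
Let $\mathcal{B}$ be the ball of radius $6h$ about the endpoint $y+\ell\theta$.
\begin{itemize}
\item[\rm(a)] If $\mathcal{B}\subset\Omega$ and $u=\tilde u$ on $\T\times\mathcal{B}$, then $|\int_0^\ell f_\ray\,ds|\le Cn^{-1/4}$.
\item[\rm(b)] If $y+\ell\theta\in\partial\Omega$ and $\mathcal{B}\cap\partial\Omega\subseteq\Sigma$, then $|\int_0^\ell f_\ray\,ds|\le C(n^{-1/4}+n^N\cE)$.
\end{itemize}
\end{proposition}

\begin{proof}
Define $\tilde\alpha$ and $\tilde E$ from $\tilde a$ in the same way as $\alpha$ and $E$, but without the final rounding. Let $\mu=\tilde E(\ell)-E(\ell)$. As both values lie in $[c,1]$,
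\[
\Bigl|\int_0^\ell f_\ray\,ds\Bigr|\le C|\mu|+Cn^{-1/4}.
\]
The function $\zeta(s)=H(\ell_j-4h-s)$ decreases from $1$ to $0$ on $[\ell_j-3h,\ell_j-2h]$. Put $G=\zeta(\tilde E-E)$. Then $\chi G$ vanishes near $\partial\Omega$, and
\[
G'+\tilde\alpha G=(\alpha-\tilde\alpha)E+\mu\zeta'.
\]
By \eqref{GO}, \eqref{concentrate} and \eqref{weq}, the function $z=w-e^{i\phi}\chi G$ has zero Robin data and satisfies
\[
(\cS+\tilde a)z=-\mu e^{i\phi}\chi\zeta'+e_1,\qquad\|e_1\|\le Cn^{-1/4}.
\]
The first inequality in \eqref{energy} therefore gives
\[
\Re\langle-\mu e^{i\phi}\chi\zeta',z\rangle\ge c\|z\|^2-\|e_1\|\,\|z\|\ge-Cn^{-1/2}.
\]
On the support of $\zeta'$ we have $G=\mu\zeta$, and $\int\zeta\zeta'\,ds=-\frac12$. So the left hand side equals $-\mu\Re\langle e^{i\phi}\chi\zeta',w\rangle-\frac12\mu^2$. It follows that
\begin{equation}\label{mismatch}
|\mu|\le2\,|\langle w,e^{i\phi}\chi\zeta'\rangle|+Cn^{-1/4}.
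\end{equation}
In case (a), $w$ vanishes on the support of $\chi\zeta'$, and we are done.

In case (b), let $B=\chi(1-\zeta)H(\ell_j-s)$. This amplitude is supported in $\T\times\mathcal{B}$. It satisfies $XB=-\chi\zeta'$ in $Q$ and $\|B\|\le Ch^{1/2}=Cn^{-1/4}$. By \eqref{weq} and \eqref{energy}, $\|w\|+\|\cS w\|\le C$. We apply \eqref{green} to the harmonics of $w$ and $e^{i\phi}B$, and use \eqref{GO}. The factor $1/o_m$ compensates the normal derivative of $\phi$, so
\[
|\langle w,e^{i\phi}\chi\zeta'\rangle|\le\|\cS w\|\,\|B\|+\frac Cn+Cn^4\|w\|_{L^2(\T\times\Sigma)}\le Cn^{-1/4}+Cn^4c_j^{-1}\cE .
\]
Since $c_j^{-1}=j^{59}$ and $j\le Cn^9$, the claim follows from \eqref{mismatch}.
\end{proof}

\section{Global uniqueness and stability for JMGT: proof of Theorem~\ref{thm:stable}, and of Theorem~\ref{thm:unique} for $\tau>0$}\label{sec:jmgt}

We repeatedly use the following fact. If $0\le Y_1\le C$ and $Y_1\le C(n^{-b_1}+n^{b_2}Y_2)$ for all large $n$, then $Y_1\le CY_2^{b_1/(b_1+b_2)}$. Throughout, $\rho=n^{-1/8}$.

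First we check that \textbf{most lines are regular}.

\begin{lemma}\label{lem:lines}
Let $\theta\in\mathbb{S}^{d-1}$ and let $n$ be large, independently of $\theta$. For all $y\in\theta^\perp$ outside a set of measure at most $C\rho$, the line $y+\R\theta$ meets $\Omega$ in at most $C/\rho$ chords, all of which are $n$-regular.
\end{lemma}

\begin{proof}
Discard the lines that pass within $C_0/n$ of $Z=\{x\in\partial\Omega:|\theta\cdot\nu(x)|\le\rho\}$. Cover $Z$ by $O(\rho^{1-d})$ balls of radius $\rho$ centered on $Z$. In each ball, $\partial\Omega$ lies within $O(\rho^2)$ of the tangent disc at the center. The projection of that disc to $\theta^\perp$ has one semiaxis of length at most $\rho^2$. As $1/n\le\rho^2$, each ball accounts for measure $O(\rho^d)$. The total is $O(\rho)$.

On any other line, the signed distance $b(s)$ to $\partial\Omega$ satisfies $|b'|>\rho$ wherever $|b|\le C_0/n$. Hence $\{|b|\le C_0/n\}$ consists of intervals of length at most $2C_0/(n\rho)<h/2$, and $b$ changes sign exactly once in each of them. Since $b''$ is bounded near $\partial\Omega$, consecutive crossings are at least $c\rho>11h$ apart.
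\end{proof}

Next we \textbf{recover the two coefficients} from ray integrals. Let
\[
\cF f(m,\xi)=\int_Qf\,e^{-i(m\omega t+\xi\cdot x)}\,dx\,dt,\qquad
\cI=\sup\bigl\{|\cF f(m,\xi)|:\ m\in\mathbb{Z},\ |\xi|\ge|m|\omega\bigr\}.
\]
If $|\xi|\ge|m|\omega$, there is $\theta\in\mathbb{S}^{d-1}$ with $\xi\cdot\theta=-m\omega$, and the exponential is constant along rays with this direction. This is the usual Fourier slice argument for light rays, cf.\ \cite{Stefanov}. It gives
\begin{equation}\label{slice}
\cI\le\sup_\theta\int_\T\int_{\theta^\perp}\Bigl|\int_\R f(t+s,y+s\theta)\,ds\Bigr|\,dy\,dt .
\end{equation}
The remaining frequencies $|\xi|<|m|\omega$ could be reached by analytic continuation, but that would not give a H\"older estimate. We avoid it by using that $\delta\eta\,A$ is real.

\begin{proposition}\label{prop:coeff}
For either source and all small $\eps$, we have $\|\delta\sigma\|+\|\delta\eta\|\le C(\cI/\eps)^{\kappa_1}$ with an absolute constant $\kappa_1>0$.
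\end{proposition}

\begin{proof}
We will use that the zero extension of $\varphi\in W^{1,\infty}(\Omega)$ has $H^{1/4}(\R^d)$ norm at most $C\|\varphi\|_{W^{1,\infty}}$.

Since $u$ and $\tilde u$ have zero mean, $\hat f_0=\delta\sigma$. Splitting the Fourier integral at $|\xi|=n$ gives
\begin{equation}\label{sigmaest}
\|\delta\sigma\|\le C(n^{d/2}\cI+n^{-1/4}).
\end{equation}

Let $\ray$ be an $n$-regular chord, and let $Y=\delta\eta\,A$, extended by zero outside $Q$. The transform $\cF Y(k,\xi)$ vanishes for $|k|>n$, and
\[
\cF Y(k,\xi)=\cF(e^{i\phi}Y)(m_j+k,\ \xi-m_j\omega\theta_j).
\]
On the half space $k\omega+\theta_j\cdot\xi\le0$ we have
\[
|\xi-m_j\omega\theta_j|\ge m_j\omega-\theta_j\cdot\xi\ge(m_j+k)\omega>0 .
\]
At these points $|\cF(P_jf)|\le\cI$. As $Y$ is real, the half space carries half of $\|\cF Y\|_{L^2}^2$. The part $|\xi|>n^{17}$ has norm at most $Cn^{-17/4}n^4=Cn^{-1/4}$, because $Y(t,\cdot)$ has Lipschitz norm at most $Cn^4$ on $\Omega$. On the rest of the half space we use \eqref{etaeq} and Plancherel's identity. This yields
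\[
\|Y\|\le C\bigl(n^N\cI/\eps+\|fA\|+n^{-1/4}\bigr),
\]
and by \eqref{equiv},
\[
\|(\delta\eta)_\ray\|_{L^2(0,\ell)}\le C\bigl(\|f_\ray\|_{L^2(0,\ell)}+n^{-1/4}+n^N\cI/\eps\bigr).
\]
Fix $\theta$. We square this inequality, sum over the chords of each line kept in Lemma~\ref{lem:lines}, and integrate over these lines and over time. The discarded lines contribute at most $C\rho$ to $\|\delta\eta\|^2$. Hence
\[
\|\delta\eta\|\le C\bigl(\|f\|+n^{-1/16}+n^{N+1}\cI/\eps\bigr).
\]
By \eqref{forward}, $\|f\|\le C\|\delta\sigma\|+C\eps\|\delta\eta\|$. For small $\eps$ the last term can be absorbed. Inserting \eqref{sigmaest} and optimizing in $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Proposition~\ref{prop:coeff} it suffices to show $\cI\le C\cE^{\kappa_2}$ with an absolute constant $\kappa_2>0$.

(a) By \eqref{slice}, Lemma~\ref{lem:lines} and Proposition~\ref{prop:ray}(b),
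\[
\cI\le C\rho+C\rho^{-1}(n^{-1/4}+n^N\cE)\le C(n^{-1/8}+n^{N+1}\cE).
\]

(b) Fix $x_0\in\Sigma$. Let $x\in\Omega$ satisfy $\dist(x,\partial\Omega)\ge2\rho$, and put $\theta=(x_0-x)/|x_0-x|$. By convexity, the open cone with vertex $x_0$ over the ball of radius $2\rho$ about $x$ lies in $\Omega$, and the opposite cone lies outside $\Omega$. Since $\rho h\gg1/n$ and $\rho\gg h$, the rays from $x$ to $x_0$ and from $x+\rho\theta$ to $x_0$ are $n$-regular. Applying Proposition~\ref{prop:ray}(b) to both and subtracting, we get
\[
\Bigl|\int_0^\rho f(t+s,x+s\theta)\,ds\Bigr|\le C(n^{-1/4}+n^N\cE)\qquad\text{for all }t .
\]
Now $f$ is bounded in $C^{1/2}(\overline Q)$, and every point of $\Omega$ is within $C\rho$ of such an $x$. Therefore
\[
\cI\le C\|f\|_\infty\le C(n^{-1/16}+n^{N+1}\cE).
\]
In both cases it remains to optimize in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique} for $\tau>0$]
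Let $p=\tilde p$. Case (ii) follows from Theorem~\ref{thm:stable}(a).

\emph{Case (iii), with the source $(0,g)$.} All chords are transversal. Letting $n\to\infty$ in Proposition~\ref{prop:ray}(b), we see that $f$ has zero integral over every chord that ends in $\Sigma$.

Fix $x_0\in\Sigma$. A point $z\in\partial\Omega$ is visible from $x\notin\overline\Omega$ only if $(x-z)\cdot\nu(z)\ge0$. By strict convexity and compactness, this forces $z\to x_0$ as $x\to x_0$. So there is a ball $\mathcal{B}$ outside $\overline\Omega$ from which only points of $\Sigma$ are visible. Taking harmonics in time, we obtain
\begin{equation}\label{divergent}
\int_0^\infty\hat f_m(x-s\theta)\,e^{-o_ms}\,ds=0\qquad\text{for all }m\in\mathbb{Z},\ \theta\in\mathbb{S}^{d-1}
\end{equation}
whenever $x\in\mathcal{B}$. We continue by an analyticity argument familiar from the divergent beam transform, cf.\ \cite{HSSW}. The integral of the left hand side of \eqref{divergent} against a polynomial $q(\theta)$ equals
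\[
\int_\Omega\hat f_m(y)\,\frac{e^{-o_m|x-y|}}{|x-y|^{d-1}}\;q\Bigl(\frac{x-y}{|x-y|}\Bigr)\,dy .
\]
This is real analytic in $x$ on the connected set $\R^d\setminus\overline\Omega$, so it vanishes there. Polynomials are dense on the sphere, and hence \eqref{divergent} holds for all $x\notin\overline\Omega$. Thus $\cI=0$ by \eqref{slice}, and Proposition~\ref{prop:coeff} applies.

\emph{General $\Omega$ and $\Sigma$, with the source $(r,g)$.} Suppose first that $f=0$ on $\T\times V$ for some connected open set $V\subseteq\Omega$. Taking the time mean gives $\sigma=\tilde\sigma$ in $V$. Consider a ray whose closed segment lies in $V$. For large $n$ we have $fA=0$, and $P_jf$ vanishes on the support of $A$. So \eqref{etaeq} and \eqref{equiv} show that $\delta\eta=0$ on the segment. Hence $\eta=\tilde\eta$ in $V$. Now $f=0$ implies $\eta(u-\tilde u)=0$, and so $\eta u^2=\tilde\eta\tilde u^2$ in $\T\times V$. Consequently each harmonic $w_m$ of $u-\tilde u$ solves
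\[
\cS_mw_m+\varkappa_m(\sigma-1)w_m=0\quad\text{in }V .
\]
By elliptic unique continuation, $u=\tilde u$ on $\T\times V$ as soon as $u-\tilde u$ vanishes over an open subset of $V$, or has zero Cauchy data over an open part of $\partial\Omega$ that bounds $V$.

Take $x_0\in\Sigma$ and $\theta=\nu(x_0)$. Let $V$ be a small connected one-sided neighborhood of $x_0$ such that from each $x\in V$ the ray in direction $\theta$ reaches $\Sigma$ transversally. By Proposition~\ref{prop:ray}(b), $f$ has zero integral over all these rays. Differentiating with respect to the starting point along the ray gives $f=0$ on $\T\times V$. The Cauchy data of $u-\tilde u$ vanish on $\T\times\Sigma$, so $u=\tilde u$ on $\T\times V$.

Now let $u=\tilde u$ on $\T\times U$ with $U$ open, and let $V\subset\Omega$ be a ball that meets $U$. Each point of $V$ is joined to a point of $U\cap V$ by a segment in $V$. Proposition~\ref{prop:ray}(a) and the same differentiation give $f=0$ on $\T\times V$. Therefore $\sigma=\tilde\sigma$, $\eta=\tilde\eta$ and $u=\tilde u$ over $V$. As $\Omega$ is connected, chains of such balls reach every point.
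\end{proof}

\begin{remark}[separable states and short periods]\label{rem:sep}
It matters that the spatial shape of our source changes with the frequency. Linearize \eqref{JMGT} as in \cite{K25}, at a constant $\sigma^0\ge\tau/\beta$, at $\eta=0$, and at states $\varphi(x)\psi_i(t)$ with a common factor $\varphi$. Suppose that $\Omega$ contains a ball of radius larger than $T\sqrt{\beta/\tau}$. Then the linearized problem with boundary observations is not injective, whatever the time profiles $\psi_i$ are.

To see this, normalize $\tau=\beta=\frac12$ and center the ball at $0$. For $m\ne0$ put
\[
k_m^2=-\frac{\tau o_m^3+\sigma^0o_m^2}{1+\beta o_m}=m^2\omega^2-2i(\sigma^0-1)m\omega+O(1),\qquad G(z)=\prod_{m\ne0}\Bigl(1-\frac{z^2}{k_m^2}\Bigr).
\]
The function $G$ is even, entire, and real on $\R$. Since $|k_m^2|=m^2\omega^2(1+O(m^{-2}))$, comparison with the sine product shows that $G$ has exponential type at most $T$. For a large fixed $y$ and all real $x$,
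\[
|k_m^2-x^2|^2\le(m^2\omega^2-x^2)^2+C(m^2+x^2)\le|m^2\omega^2-(x+iy)^2|^2 .
\]
The same comparison then shows that $G$ is bounded on $\R$. By the Paley-Wiener theorem, $G(|\xi|)$ and $G(|\xi|)/(|\xi|^2-k_m^2)$ are Fourier transforms of distributions supported in $\{|x|\le T\}$. Convolution with one fixed mollifier gives a real $b\in C_c^\infty(\Omega)$, $b\ne0$, and functions $v_m\in C_c^\infty(\Omega)$ with
\[
(-\Delta-k_m^2)v_m=b\qquad\text{for all }m\ne0 .
\]
For the perturbation given by $\varphi\,\delta\sigma=b$ and $\delta\eta=0$, the $m$th harmonic of each linearized state is a multiple of $v_m$. So the linearized data vanish on $\partial\Omega$. The linearized injectivity stated in \cite[Section 2]{K25} therefore needs a lower bound on $T$ when $\Sigma\subseteq\partial\Omega$.
\end{remark}

\section{The Westervelt equation: proof of Theorem~\ref{thm:unique} for $\tau=0$, and of Proposition~\ref{prop:unstable}}\label{sec:west}

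Let $\tau=0$. Again we start with the \textbf{construction of the source}. Let $\mathcal{W}\subset C^\infty(\overline\Omega;\R)$ be a countable set whose Robin traces are dense in $H^{1/2}(\partial\Omega;\R)$. Let $(\mu_j,W_j)$ enumerate $\{1,\frac12,\frac13,\dots\}\times\mathcal{W}$. Choose $\chi_0\in C_c^\infty((0,T/2))$ with $\chi_0=1$ on an open interval $I$. Choose $\chi_j\in C_c^\infty(I)$, $j\ge1$, with disjoint supports and with $\chi_j=1$ on an interval $I_j=(a_j,b_j)$. Set
\[
\Psi_0=\chi_0(t)+\sum_{j\ge1}c_j\chi_j(t)e^{-\mu_jt}W_j(x),\qquad\Psi(t)=\Psi_0(t)-\Psi_0(t-T/2)\quad\text{for }0\le t\le T,
\]
and extend $\Psi$ periodically. The weights $c_j>0$ are taken so small that the series converges in $C^\infty$ and $c_j\|e^{-\mu_jt}W_j\|_{H^2(0,\infty;H^2(\Omega))}\le1$. Then $r=0$, $g=(\partial_\nu+\gamma)\Psi$ is a smooth boundary source, and
\[
\Psi=1+c_je^{-\mu_jt}W_j\quad\text{on }I_j,\qquad\Psi(t+T/2)=-\Psi(t).
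\]
The constant part of $\Psi$ changes the effective slowness to
\[
\varsigma=\sigma-2\eps\eta ,
\]
which is at least $1/(2M)$ for small $\eps$. Let $\Lambda_\varsigma(z)b=V|_{\partial\Omega}$, where
\[
-\Delta V+z\varsigma V=0\ \text{ in }\Omega,\qquad(\partial_\nu+\gamma)V=b\ \text{ on }\partial\Omega .
\]

The main step \textbf{extracts a linear boundary map from the one nonlinear measurement}.

\begin{lemma}\label{lem:extract}
Let $\eps$ be small and $p=\tilde p$. For all large $k\in\mathbb{N}$ and all $b\in H^{1/2}(\partial\Omega)$,
\[
\Lambda_\varsigma(z_k)b=\Lambda_{\tilde\varsigma}(z_k)b\quad\text{on }\Sigma,\qquad\text{where }z_k=\frac{k^{-2}}{1-\beta/k}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the equation on the whole time axis.} Let $L=\varsigma\partial_t^2-\Delta-\beta\Delta\partial_t$ and
\[
\EE=H^2(\R;L^2(\Omega))\cap H^1(\R;H^2(\Omega)),\qquad\FF=L^2(\R\times\Omega),\qquad\EE_\mu=e^{-\mu t}\EE,\qquad\FF_\mu=e^{-\mu t}\FF .
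\]
The operator $-\varsigma^{-1}\Delta$ with the homogeneous Robin condition is selfadjoint in $L^2(\varsigma\,dx)$. Its spectrum lies in $[\lambda_*,\infty)$, where $\lambda_*>0$ is uniform over $\cD_M$. There is $\mu_*\in(0,1/(2\beta))$ such that
\[
|o^2+(1+\beta o)\lambda|\ge c\,\bigl(|o|^2+(1+|o|)\lambda\bigr)\qquad\text{for }\Re o\ge-\mu_*,\ \lambda\ge\lambda_* .
\]
For large $|o|+\lambda$ this follows from $o^2/(1+\beta o)=o/\beta+O(1)$. On the remaining bounded set it follows by compactness, since there are no zeros with $\Re o\ge0$. By the Fourier-Laplace transform, $L$ with the homogeneous Robin condition has a causal inverse $L^{-1}$. It is bounded from $\FF_\mu$ to $\EE_\mu$, uniformly for $0\le\mu\le\mu_*$, and these inverses agree on intersections.

For $y\in\EE$ we have $y\in L^\infty(\R\times\Omega)$ and $y_t\in L^2(\R;L^\infty(\Omega))\cap L^\infty(\R;L^2(\Omega))$. Hence
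\begin{equation}\label{product}
\|(y_1y_2)_{tt}\|_{\FF_{\mu+\mu'}}\le C\|y_1\|_{\EE_\mu}\|y_2\|_{\EE_{\mu'}}\qquad(0\le\mu,\mu'\le\mu_*).
\end{equation}
So for small $J\in\FF$ and $\Phi\in\EE$, the problem
\begin{equation}\label{line}
Ly-\eta(y^2)_{tt}=J,\qquad(\partial_\nu+\gamma)(y-\Phi)=0
\end{equation}
has a unique small solution in $\EE$. It is the limit of the iteration $y\mapsto\Phi+L^{-1}(J-L\Phi+\eta(y^2)_{tt})$, and therefore depends causally on $(J,\Phi)$.

\emph{Step 2: continuation of the input beyond $I_j$.} Fix $\vartheta_0\in C_c^\infty(\R)$ with $\vartheta_0=1$ on $[0,T]$. The function $y=\vartheta_0(u-\eps)$ has norm $O(\eps)$ in $\EE$. It solves \eqref{line} with $\Phi=\eps\vartheta_0(\Psi-1)$ and with some $J$ of norm $O(\eps)$. This $J$ has compact support in time and vanishes for $0<t<T$.

Fix $j$ with $\mu:=\mu_j\le\mu_*/2$. Let $J^\sharp=J1_{\{t<0\}}$. Let $\Phi^\sharp=\Phi$ for $t<b_j$ and $\Phi^\sharp=\eps c_je^{-\mu t}W_j$ for $t>a_j$; the two definitions agree on $I_j$. These data have norm $O(\eps)$ uniformly in $j$. Let $y^\sharp$ be the corresponding solution of \eqref{line}. By causality, $y^\sharp=u-\eps$ on $I_j$.

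\emph{Step 3: $y^\sharp$ is analytic in $t>a_j$ with values in $H^2(\Omega)$.} We use Angenent's parameter trick \cite{Angenent}. Given $t_1>a_j$, take $\vartheta\in C_c^\infty((a_j,\infty))$ with $\vartheta(t_1)=1$. For small real $s$, the function $y_s(t)=y^\sharp(t+s\vartheta(t))$ solves \eqref{line} with $\partial_t$ replaced by $(1+s\vartheta')^{-1}\partial_t$ and with data $(J^\sharp,e^{-\mu s\vartheta}\Phi^\sharp)$. This problem depends holomorphically on $s$ and $y$. At $s=0$ its derivative with respect to $y$ is $L-2\eta\,\partial_t^2(y^\sharp\,\cdot\,)$, which is invertible for small $\eps$ by \eqref{product}. The implicit function theorem gives a holomorphic branch of solutions in $\EE$. Since $s\mapsto y_s$ is continuous in $\EE$, it agrees with this branch for small real $s$. As $\EE\subset C(\R;H^2(\Omega))$, the function $s\mapsto y_s(t_1)=y^\sharp(t_1+s)$ is analytic.

\emph{Step 4: large times.} The data lie in the spaces with weight $3\mu/4$. By \eqref{product} and the smallness in $\EE$, the iterates of Step 1 stay bounded in $\EE_{3\mu/4}$. So $y^\sharp\in\EE_{3\mu/4}$, and $((y^\sharp)^2)_{tt}\in\FF_{3\mu/2}$. Let $V$ solve
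\[
-\Delta V+\frac{\mu^2}{1-\beta\mu}\,\varsigma V=0,\qquad(\partial_\nu+\gamma)(V-\eps c_jW_j)=0,
\]
so that $L(e^{-\mu t}V)=0$. Let $\vartheta_1$ be smooth, with $\vartheta_1=0$ for $t\le0$ and $\vartheta_1=1$ for $t\ge1$. Then $y^\sharp-\vartheta_1e^{-\mu t}V$ has the Robin data of an element of $\EE$ with compact support in time, and $L$ maps it into $\FF_{3\mu/2}$. By Step 1 it belongs to $\EE_{3\mu/2}$. Thus $e^{\mu t}y^\sharp(t)\to V$ in $H^2(\Omega)$ as $t\to\infty$.

Now $p=\tilde p$ means that $y^\sharp=\tilde y^\sharp$ on $I_j\times\Sigma$. By Step 3 this holds on $(a_j,\infty)\times\Sigma$, and by Step 4, $V=\tilde V$ on $\Sigma$. The lemma follows by linearity and density.
\end{proof}

It remains to \textbf{pass from $\Sigma$ to the whole boundary}, by a spectral argument in the manner of \cite{CK}. We then use the following classical result. If $q,\tilde q$ are Lipschitz on $\overline\Omega$ and the equations $-\Delta V+qV=0$ and $-\Delta V+\tilde qV=0$ have the same Cauchy data on $\partial\Omega$, then $q=\tilde q$. See \cite{SU,NSU} for $d=3$ and \cite{Bukhgeim,BIY} for $d=2$.

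\begin{proof}[Proof of Theorem~\ref{thm:unique} for $\tau=0$]
Let $(\lambda_l,\varphi_l)$ be the Robin eigenpairs of $-\varsigma^{-1}\Delta$, with $\varphi_l$ real and orthonormal in $L^2(\varsigma\,dx)$. Then
\begin{equation}\label{spectral}
\Lambda_\varsigma(z)b=\sum_l\frac{\langle b,\varphi_l\rangle_{L^2(\partial\Omega)}}{\lambda_l+z}\;\varphi_l|_{\partial\Omega},
\end{equation}
where the series for the solution converges in $H^1(\Omega)$. This function of $z$ is meromorphic in $\mathbb{C}$ and holomorphic near $0$. Since $z_k\to0$, the identity of Lemma~\ref{lem:extract} holds for all $z$. Comparing residues gives, for every $\lambda$,
\[
\sum_{\lambda_l=\lambda}\varphi_l(x)\varphi_l(x')=\sum_{\tilde\lambda_l=\lambda}\tilde\varphi_l(x)\tilde\varphi_l(x'),\qquad x\in\Sigma,\ x'\in\partial\Omega .
\]
By unique continuation, the traces on $\Sigma$ of a basis of an eigenspace are linearly independent. Taking $x'\in\Sigma$, we see that the eigenvalues and their multiplicities agree, and that $\varphi_l=\tilde\varphi_l$ on $\Sigma$ after an orthogonal change of basis in each eigenspace. Taking $x'\in\partial\Omega$ and using linear independence again, we get $\varphi_l=\tilde\varphi_l$ on $\partial\Omega$. By \eqref{spectral}, $\Lambda_\varsigma(1)=\Lambda_{\tilde\varsigma}(1)$ on all of $\partial\Omega$. Hence
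\[
\sigma-2\eps\eta=\tilde\sigma-2\eps\tilde\eta .
\]
Finally, $-u(t+T/2,x)$ is the solution for the coefficients $(\sigma,-\eta)$ and the same source. So the same argument gives $\sigma+2\eps\eta=\tilde\sigma+2\eps\tilde\eta$. Therefore $\sigma=\tilde\sigma$ and $\eta=\tilde\eta$.
\end{proof}

The \textbf{instability} follows from a dimension count in the spirit of Mandache \cite{Mandache}.

\begin{proof}[Proof of Proposition~\ref{prop:unstable}]
Fix a closed cube in $\Omega$. Let $\eta=0$ and $\sigma=1+q$, where $q$ is supported in the cube and $\|q\|_{W^{1,\infty}}$ is so small that $(1\pm q,0)\in\cD_M$. Denote the solution by $u_q$ and its trace on $\T\times\partial\Omega$ by $p_q$.

We claim that $p_q-p_0$ is bounded in $H^s(\T\times\partial\Omega)$ for every $s$, uniformly in $q$. The harmonics $w_m$ of $u_q-u_0$ are uniformly bounded in $L^2(\Omega)$ and have zero Robin data. Outside the cube they solve
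\[
-\Delta w_m+z_mw_m=0,\qquad z_m=\frac{o_m^2}{1+\beta o_m},\qquad|\Re z_m|\le C,\quad|\Im z_m|\ge c|m| .
\]
Let $\zeta$ be a cutoff that equals $1$ near $\partial\Omega$ and $0$ near the cube. Testing with $\zeta^2w_m$ and combining the real and imaginary parts gives
\[
|m|\,\|\zeta w_m\|^2\le C\|w_m\nabla\zeta\|^2 .
\]
Iterating with nested cutoffs, we see that $w_m$ decays faster than any power of $|m|$ in $L^2$ of a fixed neighborhood of $\partial\Omega$. Elliptic regularity up to the boundary costs only powers of $|m|$, and the claim follows.

Divide the cube into $D=k^d$ equal subcubes. Place in each of them a rescaled copy $q_i$ of a fixed small bump, with height $c/k$. For $b\in\mathbb{S}^{D-1}$, the function $q_b=\sum_ib_iq_i$ is admissible and $\|q_b\|\ge ck^{-1-d/2}$. Let $\Pi$ project onto the first $D-1$ real eigenfunctions of the Laplacian on the $d$-dimensional manifold $\T\times\partial\Omega$. The map $b\mapsto\Pi p_{q_b}$ is continuous. By the Borsuk-Ulam theorem there is $b$ with $\Pi p_{q_b}=\Pi p_{-q_b}$. By the claim and Weyl's law,
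\[
\|p_{q_b}-p_{-q_b}\|_{L^2(\T\times\partial\Omega)}\le C_sk^{-s}\qquad\text{for every }s .
\]
Letting $k\to\infty$ with $s\kappa>1+d/2$ contradicts \eqref{holder}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AP25} S. Acosta and B. Palacios, \emph{Simultaneous determination of wave speed, diffusivity and nonlinearity in the Westervelt equation using complex time-periodic solutions}, arXiv:2509.10718.
\bibitem{Angenent} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A, 115 (1990).
\bibitem{ALMZ} R. Arancibia, R. Lecaros, A. Mercado and S. Zamorano, \emph{An inverse problem for Moore-Gibson-Thompson equation arising in high intensity ultrasound}, arXiv:2001.07673.
\bibitem{BIY} E. Bl{\aa}sten, O. Imanuvilov and M. Yamamoto, \emph{Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials}, Inverse Probl. Imaging, 9 (2015).
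\bibitem{Bony} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup., 14 (1981).
\bibitem{Bukhgeim} A. L. Bukhgeim, \emph{Recovering a potential from Cauchy data in the two-dimensional case}, J. Inverse Ill-Posed Probl., 16 (2008).
\bibitem{CK} B. Canuto and O. Kavian, \emph{Determining coefficients in a class of heat equations via boundary measurements}, SIAM J. Math. Anal., 32 (2001).
\bibitem{FK} A. Feizmohammadi and Y. Kian, \emph{Global recovery of a time-dependent coefficient for the wave equation from a single measurement}, arXiv:2002.11598.
\bibitem{FQZZ} S.-R. Fu, D. Qiu, T. Zheng and T. Zhou, \emph{Stable determination of coefficients for the nonlinear third-order acoustic equations}, arXiv:2609.12974.
\bibitem{HSSW} C. Hamaker, K. T. Smith, D. C. Solmon and S. L. Wagner, \emph{The divergent beam X-ray transform}, Rocky Mountain J. Math., 10 (1980).
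\bibitem{K24} B. Kaltenbacher, \emph{Well-posedness of the time-periodic Jordan-Moore-Gibson-Thompson equation}, arXiv:2409.05355.
\bibitem{K25a} B. Kaltenbacher, \emph{Acoustic nonlinearity parameter tomography with the Jordan-Moore-Gibson-Thompson equation in frequency domain}, 2025.
\bibitem{K25} B. Kaltenbacher, \emph{Imaging nonlinearity coefficient and sound speed with the JMGT equation in frequency domain}, arXiv:2512.18431.
\bibitem{KR23} B. Kaltenbacher and W. Rundell, \emph{On the simultaneous reconstruction of the nonlinearity coefficient and the sound speed in the Westervelt equation}, arXiv:2210.08063.
\bibitem{KLLY} Y. Kian, Z. Li, Y. Liu and M. Yamamoto, \emph{Unique determination of several coefficients in a fractional diffusion(-wave) equation by a single measurement}, arXiv:1907.02430.
\bibitem{LZ} L. Li and Y. Zhang, \emph{On inverse problems for a strongly damped wave equation on compact manifolds}, arXiv:2309.16182.
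\bibitem{Mandache} N. Mandache, \emph{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems, 17 (2001).
\bibitem{NSU} A. Nachman, J. Sylvester and G. Uhlmann, \emph{An $n$-dimensional Borg-Levinson theorem}, Comm. Math. Phys., 115 (1988).
\bibitem{QFX} D. Qiu, S.-R. Fu and X. Xu, \emph{Determination of a spatially varying viscosity coefficient in the Kelvin-Voigt equation}, arXiv:2612.04088.
\bibitem{QXYZa} D. Qiu, X. Xu, Y. Ye and T. Zhou, \emph{Inverse boundary value problems of determining nonlinear coefficients for the JMGT equation}, arXiv:2603.14194.
\bibitem{QXYZb} D. Qiu, X. Xu, Y. Ye and T. Zhou, \emph{Gauge symmetry and uniqueness in inverse problems for the JMGT equation}, arXiv:2604.28023.
\bibitem{RK26} B. Rainer and B. Kaltenbacher, \emph{Multi parameter identification in the nonlinear periodic Westervelt equation}, arXiv:2605.15946.
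\bibitem{Stefanov} P. Stefanov, \emph{Uniqueness of the multi-dimensional inverse scattering problem for time dependent potentials}, Math. Z., 201 (1989).
\bibitem{SU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math., 125 (1987).
\end{thebibliography}

\end{document}
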